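\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ld}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}

\title[Discrete-time Toda lattices of all affine types]{Direct linearisation and regular solitons of the discrete-time two-dimensional Toda lattices of all affine types}
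\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The direct linearisation of the discrete-time two-dimensional Toda lattice is extended from type $A$ to every affine type, including the twisted and exceptional ones. The scheme yields $N$-soliton tau functions that are polynomials in discrete exponentials. For generic lattice parameter, all but finitely many points of the dispersion curve carry a soliton. In the subtraction-free regime we find the branch of this curve on which the solitons are positive, and prove that it is the only one. Every affine type then has positive $N$-soliton solutions with any $N$ distinct speeds in an explicit range, and their collisions are elastic.
\end{abstract}

\maketitle

\section{Introduction}

Each Cartan matrix $A=(a_{ij})_{i,j=0}^r$ of affine type defines an integrable two-dimensional Toda lattice (2DTL) \cite{MOP81,DS85}. In terms of tau functions it reads
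\begin{equation}\label{cont}
\partial_1\partial_{-1}\ln\tau_i=d_i\Big(1-\prod_j\tau_j^{-a_{ji}}\Big),
\end{equation}
where the $d_i$ are the dual Kac labels. Its solitons were found by Hollowood \cite{Hol92} and by Olive, Turok and Underwood \cite{OTU93}. The subject of this paper is the discrete-time system
\begin{equation}\label{main}
\gamma^{d_i}\tau_i\check{\tilde\tau}_i-\tilde\tau_i\check\tau_i
=(\gamma^{d_i}-1)\prod_{j<i}\tilde\tau_j^{\,-a_{ji}}\prod_{j>i}\check\tau_j^{\,-a_{ji}},\qquad i=0,\dots,r,
\end{equation}
where the tilde and the check are unit shifts of the integer variables $n_1$ and $n_{-1}$. Setting $\gamma=1-1/(p_1p_{-1})$ and $x_{\pm1}=n_{\pm1}/p_{\pm1}$, one recovers \eqref{cont} as $p_{\pm1}\to\infty$. For the Cartan matrix of $A_\infty$, equation \eqref{main} is the bilinear discrete-time 2DTL of \cite{Hir81,DJM82}.

Up to a gauge transform and constant coefficients, \eqref{main} is the system proposed by Garifullin, Habibullin and Yangubaeva \cite{GHY12}. Among the affine types, they established integrability for $A_1^{(1)}$, $A_2^{(2)}$ and $D_N^{(2)}$. Integrals for finite types were studied further by Smirnov \cite{Smi15,Smi23}. For a related discretisation, Tsuboi \cite{Tsu97} obtained determinant and Pfaffian solutions on a half-plane in the classical affine types. He points out that these are not solitons, and he leaves the exceptional types unsolved. Systems of this kind on products of Dynkin diagrams also occur in cluster algebra theory, see \cite{GP16}.

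Our starting point is the work of Fu \cite{Fu18}, who solved the discrete-time 2DTLs of types $A_\infty$ and $A_{r-1}^{(1)}$ by direct linearisation \cite{FA81} and left the other types open. Yin and Fu later reached $A_{2r}^{(2)}$, $C_r^{(1)}$ and $D_{r+1}^{(2)}$, but with continuous \cite{YF21} or semi-discrete \cite{YF22} time. We know of no direct linearisation or multi-soliton theory of the fully discrete system for general affine type. One obstacle is that the plane wave factors are no longer rational in a spectral parameter. Already for $C_3^{(1)}$ the dispersion curve has an elliptic component (subsection \ref{S:Ex}).

In the present paper the scalar plane wave factors are replaced by a pair of commuting loop group elements. This leads to three results, each valid for all affine types.
\begin{itemize}
\item[(a)] A linear integral equation with arbitrary spectral data solves \eqref{main} (theorem \ref{T:DL}).
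\item[(b)] Its degenerate cases are $N$-soliton solutions with polynomial tau functions. For generic $\gamma$, all but finitely many plane waves of the linearised equation extend to solitons (theorems \ref{T:Sol} and \ref{T:Disp}).
\item[(c)] For every $\gamma>1$, the symmetric form \eqref{T} of the system has positive $N$-soliton solutions on the Perron--Frobenius branch of the dispersion curve, and they scatter elastically. No other branch carries a positive soliton (theorem \ref{T:Reg} and proposition \ref{P:Conv}).
\end{itemize}
For $A_r^{(1)}$, equation \eqref{main} corresponds to an acyclic orientation of the diagram, so it complements the cyclic case of \cite{Fu18}. The solitons in (c) generalise those of Hirota's discrete Toda equation \cite{Hir77}, which is the case where all $d_i=1$ and all components are equal.

Several tools are borrowed. The Gauss decomposition of a dressed vacuum is the dressing method \cite{ZS79,BB93}. The termination of the soliton series at an order given by the level was found for \eqref{cont} in \cite{OTU93}. Proposition \ref{P:Ward} and the truncation argument in theorem \ref{T:Sol} adapt the propagation of vacua \cite{TUY89,Bea96}. The refactorisation of Coxeter products follows \cite{FZ99,HKKR00}.

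Section \ref{S:Gen} sets up the integral equation. Section \ref{S:Toda} proves (a) and (b). Section \ref{S:Reg} proves (c) and gives examples.

\section{General theory}\label{S:Gen}

\subsection{Affine algebras and loop algebras on a contour}

We follow Kac \cite{Kac90}, except that the nodes may be numbered in any order. Let $(d_i)$ and $(m_i)$ be the primitive positive integer vectors with $\sum_jd_ja_{ji}=0$ and $\sum_ia_{ji}m_i=0$. They span the two kernels of $A$, the matrix $(d_ja_{ji}m_i)$ is symmetric, and $d_i\le6$. We fix a node $o$ with $d_o=1$.

We use the principal realisation \cite[chapter 8]{Kac90}. It involves a simple Lie algebra $\fg$, whose invariant form gives the long roots squared length $2$, and an automorphism $\sigma$ of order $\sh$ that preserves a Borel and a Cartan subalgebra. The algebra $\fg$ is simply laced unless $A$ is of type $B_r^{(1)}$, $C_r^{(1)}$, $F_4^{(1)}$ or $G_2^{(1)}$. Call a function of $\ld$ \emph{equivariant} if $\sx(e^{2\pi\mathrm i/\sh}\ld)=\sigma\sx(\ld)$, and let $\mathfrak l$ consist of the equivariant $\fg$-valued Laurent polynomials. The derived affine algebra is $\hat\fg=\mathfrak l\oplus\CC K$, with cocycle $\sh^{-1}\operatorname{Res}_0(\sx',\sy)\,d\ld$. Its Chevalley generators are $e_i=E_i\ld$, $f_i=F_i\ld^{-1}$ and $h_i$, with
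\[
[h_j,e_i]=a_{ji}e_i,\qquad K=\sum_id_ih_i .
\]
The $h_i$ span $\fg_0\oplus\CC K$, where $\fg_0$ is the fixed subalgebra of $\sigma$.

Let $G$ be the simply connected group of $\fg$. Put $x_i(a)=\exp(ae_i)$, $y_i(b)=\exp(bf_i)$ and $c^h=\prod_ic_i^{h_i}$. We regard these as operators on integrable modules or, with $K$ dropped, as $G$-valued Laurent polynomials.

Let $\cD\subset\CC^*$ be a finite union of disjoint closed discs, invariant under $\ld\mapsto e^{2\pi\mathrm i/\sh}\ld$, with positively oriented boundary $\Gamma$. Let $\fa$ be the algebra of equivariant $\fg$-valued functions holomorphic near $\Gamma$. Then $\fa=\fa_+\oplus\fa_-$, where the elements of $\fa_+$ extend holomorphically to $\cD$, and those of $\fa_-$ extend to the exterior and vanish at $\infty$. Set
\[
\langle\sx,\sy\rangle=\frac1{2\pi\mathrm i\sh}\oint_\Gamma(\sx,\sy)\,d\ld .
\]
The cocycle $\langle\sx',\sy\rangle$ vanishes on $\fa_+$ and on $\fa_-$, and defines an extension $\hat\fa=\fa\oplus\CC K$. An equivariant $G$-valued function $u$ acts on $\hat\fa$ by
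\[
\Ad_u\sx=u\sx u^{-1}+\langle u^{-1}u',\sx\rangle K .
\]
Let $V_k$ be the $\hat\fa$-module induced from a vector $\vac$ with $\fa_+\vac=0$ and $K\vac=k\vac$. If $u$ is holomorphic on $\cD$, it acts on $V_k$ through $\Ad_u$ and fixes $\vac$.

Let $\mathfrak o=\fa_-\oplus\mathfrak l$, and let $\sx_0$ and $\sx_\infty$ be the Laurent expansions of $\sx\in\mathfrak o$ at $0$ and $\infty$. If $\cH$ is an integrable highest weight $\hat\fg$-module, then $\sx_0$ acts on $\cH$ and $\sx_\infty$ acts on its completion $\bar\cH$.

\begin{proposition}\label{P:Ward}
If $\cH$ has level $k$, there is a unique linear map $\sO:V_k\to\operatorname{Hom}(\cH,\bar\cH)$ with $\sO(\vac)=1$ and
\begin{equation}\label{Ward}
\sO(\sx v)=\sx_\infty\sO(v)-\sO(v)\sx_0,\qquad \sx\in\mathfrak o .
\end{equation}
If $p$ is a product of elements $x_i(a)$, $y_i(b)$ and $c^h$, then $\sO(pv)=p\,\sO(v)p^{-1}$.
\end{proposition}
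\begin{proof}
By Cauchy's theorem, the cocycle on a large circle is the sum of the cocycles at $0$ and on $\Gamma$. So the right side of \eqref{Ward} makes $\operatorname{Hom}(\cH,\bar\cH)$ a module of level $k$ over $\mathfrak o\oplus\CC K\subset\hat\fa$. The identity operator is killed by $\mathfrak l$. By the Poincar\'e--Birkhoff--Witt theorem, $V_k$ is the module over $\mathfrak o\oplus\CC K$ induced from $\mathfrak l\oplus\CC K$. This gives existence and uniqueness. The last claim follows by exponentiating \eqref{Ward}. Indeed, on $V_k$, $\cH$ and the restricted dual $\cH^*$, the $e_i$ and $f_i$ are locally nilpotent and $\fg_0$ is diagonalisable.
\end{proof}

\subsection{Linear integral equation and its operator representation}

Fix $\sx\in\hat\fa$, with central component $\sx_K$. It plays the role of the measure; for instance, it may be the Cauchy transform of any equivariant $\fg$-valued measure supported inside $\cD$. Fix also an equivariant $G$-valued Laurent polynomial $\rho$, the plane wave factor. In the adjoint representation of $\fg$ put $J=\exp(\ve\ad\sx)-1$, and consider
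\begin{equation}\label{Int}
\Psi(\ld)+\frac1{2\pi\mathrm i}\oint_\Gamma\Psi(\mu)J(\mu)\,\frac{\rho(\mu)^{-1}\rho(\ld)}{\ld-\mu}\,d\mu=\rho(\ld),\qquad\ld\notin\cD,
\end{equation}
where $\Psi(\mu)$ is the exterior boundary value. Iteration gives a unique solution as a power series in $\ve$. It converges for small $|\ve|$, since the Cauchy projection is bounded on $L^2(\Gamma)$.

\begin{definition}
Let $\Lambda_i$ be the fundamental weight, which has level $d_i$. We put
\begin{equation}\label{tau}
\sg=\sO\big(\exp(\ve\Ad_\rho\sx)\vac\big),\qquad\tau_i=\langle\Lambda_i|\,\sg\,|\Lambda_i\rangle .
\end{equation}
\end{definition}

\begin{proposition}\label{P:Gauss}
Let $\Phi=\Psi\rho^{-1}$. On every $\cH$ we have $\sg=\sg_-\tau^h\sg_+$, where $\sg_-=\Phi_\infty^{-1}$ and $\sg_+$ are exponentials of series of negative and of positive degree. Moreover
\[
\ln\tau_i=\Lambda_i(\ln\Phi(0))+d_i\chi,\qquad
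\chi=\int_0^\ve\big(\langle\Psi^{-1}\Psi',\sx\rangle+\sx_K\big)\,d\ve .
\]
\end{proposition}
\begin{proof}
Order by order in $\ve$ there is a unique factorisation
\[
e^{\sy_-}\exp(\ve\Ad_\rho\sx)=e^{\sy_+}e^{\chi K},\qquad\sy_\pm\in\ve\fa_\pm[[\ve]] .
\]
On $\Gamma$ it gives $e^{\sy_-}\rho J\rho^{-1}=e^{\sy_+}-e^{\sy_-}$. By Cauchy's formula, $e^{\sy_-}\rho$ solves \eqref{Int}, so $\Phi=e^{\sy_-}$. Taking the right logarithmic derivative in $\ve$ shows that $\partial_\ve\chi$ is the central component of $\Ad_\Psi\sx$. Finally, \eqref{Ward} gives
\[
\sg=e^{k\chi}\sO(e^{-\sy_-}\vac)=e^{k\chi}\Phi_\infty^{-1}\Phi_0 .
\]
Here $\Phi(\infty)=1$, and $\ln\Phi(0)\in\fg_0$ by equivariance. The claims follow.
\end{proof}

A decomposition into lower unipotent, diagonal and upper unipotent operators is unique, and the sum of the modules $\cH$ is faithful. We may therefore compare the three factors separately.

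\section{Discrete-time two-dimensional Toda lattices of affine type}\label{S:Toda}

\subsection{Notations}

For $f=f(n_1,n_{-1})$ we write $\tilde f=f(n_1+1,n_{-1})$ and $\check f=f(n_1,n_{-1}+1)$. Throughout, $\gamma\in\CC^*$ is not a root of unity and $b_i=\gamma^{d_i}-1$. We use the ordered products
\[
L(U)=x_r(U_r)\cdots x_0(U_0),\qquad M(W)=y_r(W_r)\cdots y_0(W_0).
\]

\subsection{The plane wave factor}

A computation in $SL_2$ gives
\begin{equation}\label{SL2}
x_i(a)y_i(b)=y_i(b/c)\,c^{h_i}x_i(a/c),\qquad c=1+ab .
\end{equation}
Since $x_i$ commutes with $y_j$ for $j\ne i$, we have $L(U)M(W)=\prod_{i=r}^0x_i(U_i)y_i(W_i)$. Apply \eqref{SL2} to each factor and collect the diagonal elements in the middle. With $C_i=1+U_iW_i$, the result is
\begin{equation}\label{Ref}
L(U)M(W)=M(W')\,C^hL(U'),\qquad
U_i'=\frac{U_i}{C_i}\prod_{j<i}C_j^{-a_{ji}},\qquad
W_i'=\frac{W_i}{C_i}\prod_{j>i}C_j^{-a_{ji}} .
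\end{equation}

Define the integers
\[
\delta_i=-d_i-\sum_{j<i}d_ja_{ji}=d_i+\sum_{j>i}d_ja_{ji},
\]
which are a version of the defect of Dlab and Ringel \cite{DR76}. The matrix $(d_ja_{ji}m_i)$ is symmetric and its entries sum to zero, so $\sum_im_i\delta_i=0$. Hence there is $\partial\in\fg_0$ with $[\partial,e_i]=\delta_ie_i$. We put
\begin{equation}\label{PWF}
\Theta=\exp(\partial\ln\gamma),\qquad\cL=\Theta^{-1}L(1,\dots,1),\qquad\cM=M(b)\Theta,\qquad\rho=\cL^{n_1}\cM^{-n_{-1}} .
\end{equation}

\begin{proposition}\label{P:Comm}
We have $\cL\cM=\gamma^K\cM\cL$. In particular $\cL(\ld)$ and $\cM(\ld)$ commute in $G$.
\end{proposition}
\begin{proof}
Take $U_i=1$ and $W_i=b_i$ in \eqref{Ref}. Then $C^h=\gamma^K$, $U_i'=\gamma^{\delta_i}$ and $W_i'=\gamma^{-\delta_i}b_i$. Thus $L(U)M(W)=\gamma^K\Theta M(W)L(U)\Theta^{-1}$, which is the claim.
\end{proof}

\subsection{Discrete dynamics}

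From now on $\rho$ is given by \eqref{PWF}. Propositions \ref{P:Ward} and \ref{P:Comm} give $\tilde\sg=\cL\sg\cL^{-1}$ and $\check\sg=\cM^{-1}\sg\cM$. Put $v_i=\tilde\tau_i/\tau_i$, $w_i=\check\tau_i/\tau_i$ and
\begin{gather*}
U_i=v_i^{-1}\prod_{j<i}v_j^{-a_{ji}},\qquad
W_i=b_iw_i^{-1}\prod_{j>i}w_j^{-a_{ji}}\prod_j\tau_j^{-a_{ji}},\\
\cL_\tau=\Theta^{-1}v^hL(U),\qquad\cM_\tau=M(W)\Theta .
\end{gather*}

\begin{proposition}\label{P:Dyn}
We have $\cL_\tau=\tilde\sg_-^{-1}\cL\sg_-$ and $\cM_\tau=\sg_-^{-1}\cM\check\sg_-$. Hence the solution of \eqref{Int} satisfies
\begin{equation}\label{Lax}
\tilde\Psi=\cL_\tau\Psi,\qquad\Psi=\cM_\tau\check\Psi .
\end{equation}
\end{proposition}
\begin{proof}
A lower unipotent element $\mathsf n=1+O(\ve)$ can be written as $\mathsf n'y_i(\beta)$, where $\mathsf n'$ involves only negative roots other than $-\alpha_i$. Such elements $\mathsf n'$ are normalised by $x_i(1)$. So \eqref{SL2} gives $x_i(1)\mathsf n=\mathsf n''c^{h_i}x_i(1/c)$, with $\mathsf n''$ lower unipotent and $c=1+\beta$. Using this for $i=0,\dots,r$ in turn, we get
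\[
\cL\sg_-=\mathsf n\,\Theta^{-1}c^hL(U),\qquad U_i=c_i^{-1}\prod_{j<i}c_j^{-a_{ji}},
\]
for some lower unipotent $\mathsf n$ and scalars $c_i$. Insert this in $\tilde\sg=\cL\sg_-\tau^h\sg_+\cL^{-1}$ and compare factors. We find $\mathsf n=\tilde\sg_-$ and $c_i=v_i$, which is the first formula.

In the same way, using \eqref{SL2} for $i=r,\dots,0$,
\[
\sg_+M(b)=M(b')c^h\mathsf n_+,\qquad b_i'=b_ic_i^{-1}\prod_{j>i}c_j^{-a_{ji}},
\]
with $\mathsf n_+$ upper unipotent. Insert this in $\check\sg=\cM^{-1}\sg\cM$ and move $\tau^h$ to the right of $M(b')$. We find $c_i=w_i$ and $\check\sg_-=\cM^{-1}\sg_-\cM_\tau$.

Since $\sg_-=\Phi_\infty^{-1}$, equations \eqref{Lax} hold near $\ld=\infty$, and hence everywhere outside $\cD$.
\end{proof}

\subsection{Closed-form equations}

\begin{theorem}\label{T:DL}
For every affine Cartan matrix, every numbering of its nodes and every $\sx\in\hat\fa$, the tau functions \eqref{tau} solve \eqref{main}. Conversely, every nowhere vanishing solution of \eqref{main} satisfies the compatibility condition
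\begin{equation}\label{Comp}
\cL_\tau\cM_\tau=\gamma^K\tilde\cM_\tau\check\cL_\tau .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{Ref}, the two sides of \eqref{Comp} are
\[
\Theta^{-1}v^hM(W')C^hL(U')\Theta\qquad\text{and}\qquad\gamma^KM(\tilde W)\check v^hL(\check U),
\]
where
\[
C_i=1+U_iW_i=1+\frac{b_i}{\tilde\tau_i\check\tau_i}\prod_{j<i}\tilde\tau_j^{\,-a_{ji}}\prod_{j>i}\check\tau_j^{\,-a_{ji}} .
\]
The diagonal factors agree exactly when $v_iC_i=\gamma^{d_i}\check v_i$, and this is \eqref{main}. For the tau functions \eqref{tau}, equation \eqref{Comp} follows from propositions \ref{P:Comm} and \ref{P:Dyn}. This proves the first claim.

Conversely, \eqref{main} gives $C_i=\gamma^{d_i}\check v_i/v_i=\gamma^{d_i}\tilde w_i/w_i$. Then $U_i'=\gamma^{\delta_i}\check U_i$ and $W_i'=\gamma^{-\delta_i}\tilde W_i\prod_jv_j^{a_{ji}}$, so the unipotent factors agree as well.
\end{proof}

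\subsection{Soliton solutions}

We look for solutions $\tau_i=P_i(\eta)$, where $\eta_s=\xi_sX_s^{n_1}Y_s^{n_{-1}}$ for $s=1,\dots,N$. With componentwise products such as $X\eta=(X_s\eta_s)$, the required identity is
\begin{equation}\label{Poly}
\gamma^{d_i}P_i(\eta)P_i(XY\eta)-P_i(X\eta)P_i(Y\eta)=b_i\prod_{j<i}P_j(X\eta)^{-a_{ji}}\prod_{j>i}P_j(Y\eta)^{-a_{ji}} .
\end{equation}
Its polynomial solutions are very rigid. Let $\|P\|$ be the largest modulus of a coefficient of $P$.

\begin{lemma}\label{L:Rigid}
Let nonzero polynomials $P_i$ satisfy \eqref{Poly}.
\begin{itemize}
\item[(i)] The Newton polytope of $P_i$ is $d_i$ times that of $P_o$. The parts of the $P_i$ supported on corresponding faces also satisfy \eqref{Poly}.
\item[(ii)] We have $\|P_i\|\le C\|P_o\|^{d_i}$. The constant $C$ is uniform when $\deg P_o$ is bounded and $X_s,Y_s,\gamma,b_i$ stay in a compact subset of $\CC^*$.
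\end{itemize}
\end{lemma}
\begin{proof}
Give the $\eta_s$ arbitrary real weights, and let $\mu_i$ be the weighted degree of $P_i$. Then \eqref{Poly} implies $\sum_ja_{ji}\mu_j\ge0$ for each $i$. The sum of these numbers with the positive coefficients $m_i$ is zero. So they all vanish, and $\mu_i=d_i\mu_o$. Thus the support functions of the polytopes are proportional. Also the three terms of \eqref{Poly} have equal weighted degree, so their top parts satisfy the same identity. This proves (i).

For (ii), take $\mu_i=\ln\|P_i\|$. On polynomials of bounded degree the norm is multiplicative up to bounded factors, so $\sum_ja_{ji}\mu_j$ is bounded below. The same summation shows that it is bounded above. Hence $\mu_i-d_i\mu_o$ is bounded.
\end{proof}

Suppose that $\cL(z)$ is regular semisimple for some $z\in\CC^*$. Near $z$ there is a holomorphic $u(\ld)\in G$ such that $u^{-1}\cL u$ lies in a fixed maximal torus. Since $G$ is simply connected, this torus is the centraliser of $u^{-1}\cL u$, so it contains $u^{-1}\cM u$. For a root $\alpha$ of $\fg$, with root vector $e_\alpha$, put
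\[
X(\ld)=\alpha(u^{-1}\cL u),\qquad Y(\ld)=\alpha(u^{-1}\cM u)^{-1},\qquad\nu=2/(\alpha,\alpha)\in\{1,2,3\}.
\]
We call $(z,u,\alpha)$ a \emph{spectral point} with multipliers $X=X(z)$ and $Y=Y(z)$.

Take $N$ spectral points with distinct $z_s^{\sh}$. Let $\cD$ consist of small discs about the $z_s$ and their rotations. Define
\[
\mathsf e_s=\Ad_{u_s}\Big(\frac{e_{\alpha_s}}{\ld-z_s}\Big)\in\hat\fa,
\]
where the function is extended equivariantly to the rotated circles and by zero to the others.

\begin{theorem}\label{T:Sol}
For $\ve\sx=\sum_s\xi_s\mathsf e_s$ the tau functions are $\tau_i=P_i(\eta)$, where
\begin{equation}\label{Sol}
P_i(\eta)=\sum_{k_1=0}^{\nu_1d_i}\cdots\sum_{k_N=0}^{\nu_Nd_i}\frac{\eta_1^{k_1}\cdots\eta_N^{k_N}}{k_1!\cdots k_N!}\,
\langle\Lambda_i|\,\sO\big(\mathsf e_1^{k_1}\cdots\mathsf e_N^{k_N}\vac\big)|\Lambda_i\rangle .
\end{equation}
These polynomials satisfy \eqref{Poly}, so they solve \eqref{main} on the whole lattice for all $\xi_s\in\CC$.
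\end{theorem}
\begin{proof}
The root vector $e_\alpha$ is orthogonal to the Lie algebra of the torus. Hence
\[
\Ad_\rho\mathsf e_s=\Ad_{u_s}\Big(X_s(\ld)^{n_1}Y_s(\ld)^{n_{-1}}\frac{e_{\alpha_s}}{\ld-z_s}\Big).
\]
This differs from $X_s^{n_1}Y_s^{n_{-1}}\mathsf e_s$ by an element of $\fa_+$ that commutes with all the $\mathsf e_{s'}$. Such an element kills $\vac$. We obtain \eqref{Sol} with unrestricted sums, and \eqref{Poly} follows from theorem \ref{T:DL}. It remains to show that the sums terminate.

Put $k=d_i$. The vectors in \eqref{Sol} lie in $V^{(1)}\otimes\dots\otimes V^{(N)}\subset V_k$, where $V^{(s)}$ is the level $k$ vacuum module of the untwisted algebra $\fg((\ld-z_s))\oplus\CC K$. Let $I$ be the set of $v\in V^{(1)}$ with $\sO(v\otimes w)=0$ for all $w$ in the other factors. Any Laurent series at $z_1$ is matched, to any order, by a rational element of $\mathfrak o$ that is regular at $z_2,\dots,z_N$. So \eqref{Ward} shows that $I$ is a submodule. It is therefore stable under $u_1$.

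Let $E_\theta$ and $F_\theta$ be highest and lowest root vectors of $\fg$ with $(E_\theta,F_\theta)=1$. The vector $F_\theta$ is an eigenvector of $\sigma$. So for a suitable integer $a$, the element
\[
f=F_\theta\,t,\qquad t=\ld^a(\ld^\sh-z_1^\sh),
\]
lies in $\mathfrak l$. It is a sum of two commuting real root vectors of $\hat\fg$, and hence is locally nilpotent on $\cH$ and $\cH^*$. It is locally nilpotent on each $V^{(s)}$ too, since it is ad-nilpotent and kills $\vac$. The function $t$ is a local coordinate at $z_1$, and in $V^{(1)}$ we have
\[
f(E_\theta/t)^n\vac=n(k+1-n)(E_\theta/t)^{n-1}\vac .
\]
Thus, for every $p$, the vector $(E_\theta/t)^{k+1}\vac$ is a multiple of $f^p(E_\theta/t)^{k+1+p}\vac$. In a matrix element of $\sO$, identity \eqref{Ward} transfers $f^p$ to $\cH^*\otimes\cH\otimes V^{(2)}\otimes\dots\otimes V^{(N)}$. There it kills any given vector when $p$ is large. Hence $(E_\theta/t)^{k+1}\vac\in I$.

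The quotient of $V^{(1)}$ by the submodule generated by this vector is the integrable vacuum module \cite[corollary 10.4]{Kac90}. In that module $(e_\alpha/(\ld-z_1))^{\nu k+1}\vac=0$. Applying $u_1$ gives $\mathsf e_1^{n}\vac\in I$ for $n>\nu_1k$. The other variables are treated alike.
\end{proof}

Each coefficient in \eqref{Sol} is a finite computation. One commutes the parts in $\fa_+$ to the right, and then uses
\[
\langle\Lambda_i|\sO(\sy_1\cdots\sy_n\vac)|\Lambda_i\rangle=\prod_j\Lambda_i(-\sy_j(0)),\qquad\sy_j\in\fa_-,
\]
which follows from \eqref{Ward}.

\subsection{The dispersion curve}

The plane wave $\tau_i=1+\ve c_iX^{n_1}Y^{n_{-1}}$ solves \eqref{main} modulo $\ve^2$ exactly when $D(X,Y)c=0$, where
\[
(Dc)_i=\big[\gamma^{d_i}(1+XY)-X-Y\big]c_i+b_i\Big(X\sum_{j<i}a_{ji}c_j+Y\sum_{j>i}a_{ji}c_j\Big).
\]
The \emph{dispersion curve} is $\det D=0$ in $(\CC^*)^2$. As a polynomial in $Y$, the determinant has extreme coefficients $\prod_i(\gamma^{d_i}X-1)$ and $\prod_i(\gamma^{d_i}-X)$, which have no common zero. So the curve contains no line $X=\mathrm{const}$, and likewise no line $Y=\mathrm{const}$.

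Let $\Sigma$ be the spectrum of $\Ad\Theta$ on $\fg$. It is a finite set of integer powers of $\gamma$. It contains $1$ and is closed under inversion.

\begin{theorem}\label{T:Disp}
\begin{itemize}
\item[(i)] If a spectral point has $X\notin\Sigma$, its soliton has a nonzero linear term $c$, and $D(X,Y)c=0$. If moreover $\alpha$ is long, then $\deg P_i=d_i$ for every $i$.
\item[(ii)] Let $\gamma$ lie outside a finite set that depends only on $A$ and the numbering. Then all but finitely many points of the dispersion curve are the multipliers of a spectral point with $X\notin\Sigma$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) For $\sx=\mathsf e_1$ we have $\Phi=1+\ve X^{n_1}Y^{n_{-1}}\sy+O(\ve^2)$ with $0\ne\sy\in\fa_-$. If $c=0$, then $\cL_\tau=\cL+O(\ve^2)$, and \eqref{Lax} gives $X\sy=\cL\sy\cL^{-1}$. The lowest Taylor coefficient of $\sy$ at $0$ is then an eigenvector of $\Ad\cL(0)=\Ad\Theta^{-1}$ with eigenvalue $X$. This contradicts $X\notin\Sigma$. The claim on degrees follows from \eqref{Sol} and lemma \ref{L:Rigid}.

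(ii) The element $\cL(\ld)$ is regular semisimple exactly when the coefficient of $(\mu-1)^{\operatorname{rank}\fg}$ in $\det(\mu-\Ad\cL(\ld))$ is nonzero. This coefficient is a polynomial in $\ld$ and $\gamma^{\pm1}$. At $\gamma=1$ we have $\cL=\exp(\ld\sum_iE_i+O(\ld^2))$, and the cyclic element $\sum_iE_i$ is regular semisimple \cite[\S14.3]{Kac90}. So the polynomial is not zero. Outside a finite set of $\gamma$, it follows that $\cL(z)$ is regular semisimple for all but finitely many $z$.

Let $D(X,Y)c=0$ with $c\ne0$ and $X,Y\notin\Sigma$. The proof of \eqref{Comp} is algebraic, so it applies to the plane wave modulo $\ve^2$. Write
\[
\cL_\tau=(1+\ve X^{n_1}Y^{n_{-1}}\ell)\cL,\qquad\cM_\tau^{-1}=(1+\ve X^{n_1}Y^{n_{-1}}\ell^*)\cM^{-1},
\]
where $\ell\in\fg[\ld]$ and $\ell^*\in\ld^{-1}\fg[\ld^{-1}]$. Then \eqref{Comp} becomes
\[
(Y-\Ad\cM^{-1})\ell=(X-\Ad\cL)\ell^* .
\]
We claim that $\ell\ne0$. Otherwise the terms of order $\ld^0$ and $\ld^1$ in $\cL_\tau=\cL$ would give $U_i=1$ for all $i$. These equations are triangular in the $v_i$, so $v_i=1$ and $(X-1)c=0$, a contradiction.

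The two operators commute, so
\[
\sy=(X-\Ad\cL)^{-1}\ell=(Y-\Ad\cM^{-1})^{-1}\ell^*
\]
is a nonzero rational function. The first expression is regular at $0$, and the second vanishes at $\infty$. So $\sy$ has a pole $z\in\CC^*$. Its leading coefficient there is a common eigenvector of $\Ad\cL(z)$ and $\Ad\cM(z)^{-1}$, with eigenvalues $X$ and $Y$.

If $\cL(z)$ is regular semisimple, then $(X,Y)$ comes from a root, because $X\ne1$. Each of the finitely many other $z$ accounts for finitely many pairs $(X,Y)$. The condition $X,Y\notin\Sigma$ also removes only finitely many points of the curve.
\end{proof}

\section{Regular solitons}\label{S:Reg}

\subsection{Symmetric form and the Perron--Frobenius branch}

Let $\gamma>1$ and $q_i=\gamma^{-d_i}\in(0,1)$. Suppose that there are integers $\beta_i$ with $\beta_j=\beta_i+1$ whenever $i<j$ are adjacent. They exist for every numbering of a tree, that is, for every type except $A_r^{(1)}$ with $r\ge2$. They also exist for an even cycle in which one colour class is numbered first. Put $T_i(x,t)=\tau_i$, with $t=n_1+n_{-1}$ and $x=n_1-n_{-1}+\beta_i$. Then \eqref{main} becomes
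\begin{equation}\label{T}
T_i(x,t+1)T_i(x,t-1)=q_iT_i(x+1,t)T_i(x-1,t)+(1-q_i)\prod_{j\ne i}T_j(x,t)^{-a_{ji}} .
\end{equation}
We study \eqref{T} for every affine $A$ and for real $x$ and $t$. A solution is \emph{regular} if it is positive everywhere.

For $T_i=P_i(\eta)$ with $\eta_s=\xi_se^{\omega_st+\kappa_sx}$, the required identity is
\begin{equation}\label{TP}
P_i(e^\omega\eta)P_i(e^{-\omega}\eta)=q_iP_i(e^\kappa\eta)P_i(e^{-\kappa}\eta)+(1-q_i)\prod_{j\ne i}P_j(\eta)^{-a_{ji}} .
\end{equation}
When the $\beta_i$ exist, this is \eqref{Poly} with $X_s=e^{\omega_s+\kappa_s}$ and $Y_s=e^{\omega_s-\kappa_s}$, after the arguments of each $P_i$ are rescaled. Lemma \ref{L:Rigid} holds for \eqref{TP} with the same proof. We shall use two further facts.
\begin{itemize}
\item[(F)] The monomials of the $P_i$ at corresponding vertices of the Newton polytopes solve \eqref{TP}. So their coefficients satisfy $B_i^2=\prod_{j\ne i}B_j^{-a_{ji}}$. Consequently the face polynomials, divided by the monomials at a vertex of the face, solve \eqref{TP}.
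\item[(Z)] If all $\omega_s>0$, $P_i(0)=1$ and $P_i\ge0$ on the positive orthant, then $P_i>0$ there. Indeed, if $P_i(\eta)=0$, then \eqref{TP} at $e^{-\omega}\eta$ shows that some $P_j(e^{-\omega}\eta)=0$. Iterating gives zeros that tend to the origin, which is impossible.
\end{itemize}

The linear part of \eqref{TP} is $(\cosh\omega-Q(\kappa))c=0$, where
\[
Q_{ii}=q_i\cosh\kappa,\qquad Q_{ij}=-\tfrac12(1-q_i)a_{ji}\quad(j\ne i).
\]
This matrix is nonnegative and irreducible. Its Perron--Frobenius eigenvalue $\varrho(\kappa)$ is therefore simple, even in $\kappa$ and real analytic. For $\kappa\ne0$ we have, componentwise, $d=Q(0)d<Q(\kappa)d<(\cosh\kappa)d$. Hence $\varrho(0)=1$ and $1<\varrho(\kappa)<\cosh\kappa$. Define $\omega(\kappa)>0$ by $\cosh\omega(\kappa)=\varrho(\kappa)$, and put
\[
\cP=\{(\pm\omega(\kappa),\kappa):\kappa\ne0\}.
\]

\begin{lemma}\label{L:PF}
On $(0,\infty)$ the function $\omega(\kappa)/\kappa$ increases strictly from $v_0$ to $1$, where
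\[
v_0^2=\sum_i\frac{m_id_iq_i}{1-q_i}\Big/\sum_i\frac{m_id_i}{1-q_i} .
\]
If $p,p'\in\cP$, then $p\pm p'\notin\cP$, and $kp\notin\cP$ for integers $|k|\ge2$.
\end{lemma}
\begin{proof}
A diagonal similarity independent of $\kappa$ makes $Q(\kappa)$ symmetric. Fix $\kappa_0>0$ and let $v=\omega(\kappa_0)/\kappa_0<1$. The Rayleigh quotient of the Perron--Frobenius vector at $\kappa_0$ has the form $g\cosh\kappa+g'$ with $g>0$. It is at most $\varrho(\kappa)$, with equality at $\kappa_0$. In particular $g+g'\le1$.

The function $F(\kappa)=g\cosh\kappa+g'-\cosh v\kappa$ vanishes at $\kappa_0$. Its Taylor coefficients in $\kappa^2$ are $g+g'-1$ and $(g-v^{2n})/(2n)!$ for $n\ge1$. These are nonpositive for $n<n_0$ and positive for $n\ge n_0$, for some $n_0$. Thus $F/\kappa^{2n_0}$ increases strictly, and $F>0$ for $\kappa>\kappa_0$. So $\omega(\kappa)>v\kappa$ for $\kappa>\kappa_0$, which proves the monotonicity.

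The limit $1$ follows from $\varrho\ge q_o\cosh\kappa$. The limit $v_0$ follows from first-order perturbation theory, since $Q(0)$ has the left eigenvector $(m_i/(1-q_i))$.

Monotonicity gives $kp\notin\cP$, and also $\omega(a+b)>\omega(a)+\omega(b)$ for $a,b>0$. If three points of $\cP$ summed to zero, their values of $|\kappa|$ would be $a$, $b$ and $a+b$. The largest $|\omega|$ would be the sum of the other two, which contradicts this inequality.
\end{proof}

\begin{proposition}\label{P:Conv}
Let $N=1$ and let $\omega,\kappa$ be real. Suppose that real polynomials $P_i$ solve \eqref{TP}, with $P_i(0)=1$, a nonzero vector of linear coefficients, and $P_i\ge0$ on $(0,\infty)$. Then $(\omega,\kappa)\in\cP\cup\{0\}$.
\end{proposition}
\begin{proof}
The number $\cosh\omega$ is an eigenvalue of $Q(\kappa)$, so $\cosh\omega\le\varrho(\kappa)$. For the reverse inequality, put $\phi_i(\theta)=\ln P_i(e^\theta)$. This function is locally integrable. It is $O(e^\theta)$ at $-\infty$, and grows like $\theta\deg P_i$ at $+\infty$, where $\deg P_i>0$ by lemma \ref{L:Rigid}. Concavity of the logarithm in \eqref{TP} gives
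\[
R_i(\theta):=\sum_\pm\big[\phi_i(\theta\pm\omega)-q_i\phi_i(\theta\pm\kappa)\big]+(1-q_i)\sum_{j\ne i}a_{ji}\phi_j(\theta)\ge0 .
\]
For $0<\zeta<1$ let $\hat\phi(\zeta)=\int_{\mathbb R}\phi(\theta)e^{-\zeta\theta}d\theta$, and define $\hat R$ likewise. Let $l_\zeta$ be a positive left eigenvector of $Q(\zeta\kappa)$. Then
\[
2\big[\cosh\zeta\omega-\varrho(\zeta\kappa)\big]\;l_\zeta\cdot\hat\phi(\zeta)=l_\zeta\cdot\hat R(\zeta).
\]
For small $\zeta$ we have $\hat\phi_i\sim\zeta^{-2}\deg P_i>0$.

If $R=0$ almost everywhere, the bracket vanishes for small $\zeta$, and hence for all $\zeta$ by analyticity. Otherwise the right side is positive on $(0,1)$. The bracket then has no zero there and is positive for small $\zeta$. In both cases, letting $\zeta\to1$ gives $\cosh\omega\ge\varrho(\kappa)$.
\end{proof}

\subsection{Normalised solutions}

From now on $\kappa_s\ne0$ and $\omega_s=\omega(\kappa_s)$. A polynomial solution of \eqref{TP} is \emph{normalised} if
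\[
P_i(0)=1,\qquad\deg_{\eta_s}P_i\le d_i,\qquad\frac{\partial P_o}{\partial\eta_s}(0)=1 .
\]
The coefficient vector of $\eta_s$ is then the Perron--Frobenius vector $c^{(s)}$ of $Q(\kappa_s)$ with $c_o^{(s)}=1$. Call $(\kappa_1,\dots,\kappa_N)$ \emph{nonresonant} if
\[
\Delta_k=\det\big(\cosh(k\cdot\omega)-Q(k\cdot\kappa)\big)\ne0
\]
for all $k\in\mathbb Z^N$ with $\max_s|k_s|\le6$ and $\sum_s|k_s|\ge2$. Taking $k$ with entries $1$ and $-1$ shows that the $\kappa_s$ are then distinct.

\begin{proposition}\label{P:Norm}
For each $\gamma>1$ the nonresonant parameters form an open dense set. For them there is exactly one normalised solution. Its coefficients are real, and are rational in $q_i$, $e^{\omega_s}$, $e^{\kappa_s}$ and $c^{(s)}$.
\end{proposition}
\begin{proof}
Each $\Delta_k$ is analytic on every orthant and continuous up to its boundary. Since $\varrho(0)=1$ is simple, near the origin $\Delta_k$ vanishes only if $(k\cdot\omega,k\cdot\kappa)\in\cP\cup\{0\}$. Let all variables tend to zero, except one with $|k_s|\ge2$ or two with $|k_s|=1$. Lemma \ref{L:PF} then shows that $\Delta_k$ is not identically zero on any orthant. This proves the first claim.

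Let $c_k$ be the vector of coefficients of $\eta^k$. The coefficient of $\eta^k$ in \eqref{TP} expresses $(\cosh(k\cdot\omega)-Q(k\cdot\kappa))c_k$ through lower coefficients. For nonresonant parameters, this recursion determines a unique candidate of degree at most $6$ in each variable. Its coefficients are real, have the stated form and are continuous in $(\gamma,\kappa_1,\dots,\kappa_N)$. It therefore suffices to find a normalised solution for a dense set of these parameters.

Assume first that $\fg$ is simply laced and the diagram is bipartite. Take $\gamma$ outside the finite set of theorem \ref{T:Disp}. All but finitely many points of $\cP$ come from spectral points, and each value of $z^\sh$ accounts for finitely many. So for a dense set of $(\kappa_s)$ we can choose spectral points with distinct $z_s^\sh$. Theorem \ref{T:Sol} gives a solution of degree at most $d_i$ in each variable. Its linear terms are nonzero multiples of the $c^{(s)}$, so rescaling the $\eta_s$ normalises it.

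The remaining types are $B_r^{(1)}$, $C_r^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$ and $A_{2n}^{(1)}$. Their systems \eqref{T} are the reductions, by a diagram automorphism, of those of $D_{r+1}^{(1)}$, $A_{2r-1}^{(1)}$, $E_6^{(1)}$, $D_4^{(1)}$ and $A_{4n+1}^{(1)}$ respectively. The labels $d_i$ and the function $\varrho$ are unchanged. In the larger system the vectors $c^{(s)}$ are invariant under the automorphism. By uniqueness so is the normalised solution, which therefore descends.
\end{proof}

\begin{proposition}\label{P:One}
For $N=1$ the normalised solution extends analytically to all $\kappa\ne0$. The resulting polynomials $p_i^\kappa(\eta)$ have degree $d_i$ and are positive on $[0,\infty)$.
\end{proposition}
\begin{proof}
By symmetry take $\kappa>0$. The coefficients are meromorphic in $\kappa$, and $p_o^\kappa=1+\eta$. By lemma \ref{L:Rigid}(ii) they are bounded on bounded intervals, so they have no poles. By lemma \ref{L:Rigid}(i) the degree is exactly $d_i$ for every $\kappa$.

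Any limit as $\kappa\to0$ satisfies $P_i^2=\prod_{j\ne i}P_j^{-a_{ji}}$. The multiplicities of each root then form a multiple of $d$, so $P_i=(1+\eta)^{d_i}$. Hence all coefficients are positive for small $\kappa$.

The set of $\kappa>0$ for which all $p_i^\kappa$ are positive on $[0,\infty)$ is thus nonempty. It is open because the degrees are constant, and it is closed by (Z). So it is $(0,\infty)$.
\end{proof}

\subsection{Regular $N$-soliton solutions}

For $S\subset\{1,\dots,N\}$ write $\eta_S=\prod_{s\in S}\eta_s$.

\begin{theorem}\label{T:Reg}
Let $A$ be any affine Cartan matrix and let $\gamma>1$. For any distinct nonzero real $\kappa_1,\dots,\kappa_N$ there is a normalised solution with the following properties.
\begin{itemize}
\item[(i)] Each $P_i$ has degree $d_i$ in each variable and is positive on $[0,\infty)^N$. So $T_i=P_i(\eta)$ is a regular solution of \eqref{T} whenever all $\xi_s>0$.
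\item[(ii)] There are numbers $A_{ss'}=A_{s's}>0$ such that
\[
P_o=\sum_SC_S\eta_S,\qquad C_S=\prod_{s,s'\in S,\ s<s'}A_{ss'} .
\]
\item[(iii)] Let $t\to\pm\infty$ with $\eta_s$ fixed, and let $S=S_s^\pm$ be the set of $s'$ with $\eta_{s'}\to\infty$. Then
\[
\frac{T_i}{(C_S\eta_S)^{d_i}}\longrightarrow p_i^{\kappa_s}\Big(\eta_s\prod_{s'\in S}A_{ss'}\Big).
\]
\end{itemize}
\end{theorem}

The prefactor in (iii) cancels from the ratios of the terms of \eqref{T}. The sets $S_s^+$ and $S_s^-$ partition the indices $s'\ne s$. So each soliton keeps its profile and velocity, and its phase shift is a sum of two-body terms $\pm\ln A_{ss'}$. By lemma \ref{L:PF}, the velocities $-\omega_s/\kappa_s$ can be any $N$ distinct numbers with modulus in $(v_0,1)$.

\begin{proof}
We assume nonresonance in steps 1 and 2, and remove this assumption in step 3.

\emph{Step 1: factorisation.} Define $A_{ss'}$ as the coefficient of $\eta_s\eta_{s'}$ in $P_o$. It is the corresponding coefficient of the normalised solution with parameters $(\kappa_s,\kappa_{s'})$. Suppose that it were zero. The Newton polygon of that solution would be a triangle. By (F), the edge from $\eta_s$ to $\eta_{s'}$ would give a solution in the variable $\eta_{s'}/\eta_s$ with nonzero linear term. This contradicts nonresonance. So $A_{ss'}\ne0$.

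Write $P_o=\sum_SC_S\eta_S$. Suppose that $C_S$, $C_{S\cup\{s\}}$ and $C_{S\cup\{s'\}}$ are nonzero, where $s,s'\notin S$. Take the coefficient of $\eta_S^{d_i}$ in $P_i$, and set all remaining variables other than $\eta_s,\eta_{s'}$ to zero. By (F), after division by the constant term and rescaling of the two variables, this is a normalised two-soliton solution. Uniqueness gives
\[
C_{S\cup\{s,s'\}}C_S=A_{ss'}C_{S\cup\{s\}}C_{S\cup\{s'\}} .
\]
The product formula in (ii) follows by induction on $|S|$. Thus the Newton polytope of $P_i$ is the full cube $[0,d_i]^N$. The same argument shows that the part of $P_i$ on the edge from $S$ to $S\cup\{s\}$ is
\begin{equation}\label{Edge}
B_{i,S}\,\eta_S^{d_i}\,p_i^{\kappa_s}\Big(\eta_s\prod_{s'\in S}A_{ss'}\Big),\qquad B_{i,S}\ne0 .
\end{equation}

\emph{Step 2: signs.} For $t<0$ write $x=u|t|$, so that $\eta_s=\xi_s\exp(|t|\kappa_s(u-u_s))$ with $u_s=\omega_s/\kappa_s$. The $u_s$ are distinct by lemma \ref{L:PF}. Cut the $u$-axis at the midpoints between them into intervals $I_s\ni u_s$.

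Let $t\to-\infty$. Uniformly on $I_s$, we have $|\eta_{s'}|\to\infty$ for $s'\in S=S_s^-$, and $\eta_{s'}\to0$ for the other $s'\ne s$. Put $A_s=\prod_{s'\in S}A_{ss'}$. By \eqref{Edge}, on $I_s$,
\[
T_i=B_{i,S}\,\eta_S^{d_i}\Big[p_i^{\kappa_s}(A_s\eta_s)+o(1)(1+|\eta_s|)^{d_i}\Big].
\]
Choose each $\xi_s$ with the sign of $A_s$ and with any nonzero modulus. By proposition \ref{P:One}, $p_i^{\kappa_s}(A_s\eta_s)$ is at least a positive constant times $(1+|\eta_s|)^{d_i}$. So $T_i$ has no zero in some half-plane $t\le t_0$. Since $T_i(0,t)\to1$ as $t\to-\infty$, it is positive in that half-plane.

Equation \eqref{T} carries positivity from times $t-1$ and $t$ to time $t+1$. So $T_i>0$ everywhere, and in particular at $x=t=0$. As the moduli were arbitrary, $P_i>0$ on the whole open orthant with the chosen signs. On the $\eta_s$-axis we have $P_o=1+\eta_s$, so every one of these signs must be positive.

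Restricting $P_o$ to two variables now gives $A_{ss'}>0$, and (Z) extends positivity to the closed orthant. The $B_{i,S}$ are positive, so the relation in (F) gives $B_{i,S}=C_S^{d_i}$. Then (iii) follows from \eqref{Edge}.

\emph{Step 3: resonant parameters.} Approximate the given $\kappa_s$ by nonresonant ones, and write $p_s=(\omega_s,\kappa_s)$. We claim that each $A_{ss'}$ stays bounded away from $0$ and $\infty$. It suffices to consider $N=2$.

Suppose that $A_{12}\to\infty$ along a subsequence. Replace $\eta_s$ by $\eta_s/\sqrt{A_{12}}$, so that $P_o\to1+\eta_1\eta_2$. By lemma \ref{L:Rigid}, a subsequence of the $P_i$ converges to a nonnegative solution in the single variable $\eta_1\eta_2$. Proposition \ref{P:Conv} gives $p_1+p_2\in\cP\cup\{0\}$.

Suppose instead that $A_{12}\to0$. A subsequence converges to a nonnegative solution with $P_o=1+\eta_1+\eta_2$. Applying (F) and proposition \ref{P:Conv} to the edge from $\eta_1$ to $\eta_2$ gives $p_2-p_1\in\cP\cup\{0\}$.

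Both conclusions contradict lemma \ref{L:PF}, because $p_1\pm p_2\ne0$. This proves the claim.

Lemma \ref{L:Rigid}(ii) now provides a convergent subsequence for general $N$. Its limit is a normalised solution satisfying (ii), and it is positive by (Z). Formula \eqref{Edge} with $B_{i,S}=C_S^{d_i}$ passes to the limit by proposition \ref{P:One}. This gives (i) and (iii).
\end{proof}

\begin{remark}
The phase shifts are explicit. Whenever the matrix below is invertible,
\[
A_{12}=1+2\prod_{s=1,2}(\cosh\kappa_s-\cosh\omega_s)\,\Big(\big[\cosh(\omega_1+\omega_2)-Q(\kappa_1+\kappa_2)\big]^{-1}g\Big)_o,\qquad
g_i=\frac{c_i^{(1)}c_i^{(2)}}{\gamma^{d_i}-1} .
\]
To see this, take the logarithm of \eqref{T} and use
\[
\ln\big(qe^a+(1-q)e^b\big)=qa+(1-q)b+\tfrac12q(1-q)(a-b)^2+\cdots .
\]
At first order, $(1-q_i)(a-b)=2\sum_s(\cosh\kappa_s-\cosh\omega_s)c_i^{(s)}\eta_s$. The formula follows from the coefficient of $\eta_1\eta_2$, which in $\ln P_o$ equals $A_{12}-1$.
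\end{remark}

\subsection{$A_2^{(2)}$ and $C_r^{(1)}$: two examples}\label{S:Ex}

Put $q=1/\gamma$. Type $A_2^{(2)}$ has $d=(1,2)$ and gives a discrete Tzitzeica system:
\begin{align*}
T_0(x,t+1)T_0(x,t-1)&=q\,T_0(x+1,t)T_0(x-1,t)+(1-q)\,T_1(x,t),\\
T_1(x,t+1)T_1(x,t-1)&=q^2T_1(x+1,t)T_1(x-1,t)+(1-q^2)\,T_0(x,t)^4 .
\end{align*}
Direct substitution confirms the one-soliton solution
\[
T_0=1+\eta,\qquad T_1=1+2b\eta+\eta^2,\qquad
\cosh\omega=\frac{1+q}b-qb,\qquad q\cosh\kappa=\frac{1+q}b-b .
\]
The range $0<b<1$ is the Perron--Frobenius branch. There $T_1$ is positive, and $v_0^2=q(1+2q)/(2+q)$. The range $b<-1-1/q$ also gives real $\omega$ and $\kappa$, but then $T_1$ has positive zeros, as proposition \ref{P:Conv} requires.

For $C_r^{(1)}$ all $d_i=1$, and the dispersion relation splits into the factors
\[
\cosh\omega=q\cosh\kappa+(1-q)\cos(\pi a/r),\qquad a=0,\dots,r .
\]
The factor $a=0$ is the Perron--Frobenius branch. For $0<a<r$ and $2a\ne r$, the factor is a smooth curve of bidegree $(2,2)$ in $(e^\omega,e^\kappa)$, and it maps birationally to a component of the dispersion curve. So for $r\ge3$ there are components of genus one. They cannot be described by rational plane wave factors of one spectral parameter, such as those used for type $A$ in \cite{Fu18}.

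\section{Concluding remarks}

The direct linearisation now covers the discrete-time 2DTL of every affine type. The pair \eqref{PWF} serves as the plane wave factor, and its joint spectrum describes the dispersion curve. The regular solitons of section \ref{S:Reg} depend on the discreteness of the lattice: as $\gamma\to1$ we have $v_0\to1$, so their range of speeds shrinks to the characteristic speed.

Some questions remain. The infinite-rank lattices $B_\infty$ and $C_\infty$, also raised in \cite{Fu18}, are not treated here. For general spectral data we have shown convergence only for small $\ve$ at each lattice site, whereas the soliton solutions are global. We do not know whether the finite set of $\gamma$ excluded in theorem \ref{T:Disp} is really needed; theorem \ref{T:Reg} has no such restriction. It would also be interesting to decide whether general localised positive data for \eqref{T} resolve into these solitons and radiation.

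\end{document}
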